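\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\SI{\mathcal{SI}}
\newcommand\BI{\mathcal{BI}}
\newcommand\SB{\mathcal{SB}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\SL{SL}

\title[Abelian Cycles and the Hyperelliptic Torelli Group]{Abelian Cycles in the Top Homology of the Hyperelliptic Torelli Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brendle, Childers and Margalit showed that the hyperelliptic Torelli group $\SI_g$ has cohomological dimension $g-1$. Spiridonov asked whether, in genus 3, its top homology is generated by the abelian cycles of pairs of disjoint separating twists. We show that it is not, and that abelian cycles fail to generate in every genus $g\geq 3$. Specifically, we find a basis for the subspace of $H_{g-1}(\SI_g;\QQ)$ spanned by all abelian cycles, and we prove that this subspace has infinite codimension. It follows that the top rational homology of the kernel of the Burau representation of $B_n$ at $t=-1$ is spanned by abelian cycles if and only if $n\leq 5$.
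\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be a closed oriented surface of genus $g\geq 2$ with a hyperelliptic involution $s$. The \emph{hyperelliptic Torelli group} $\SI_g$ consists of the mapping classes that commute with $s$ and act trivially on $H=H_1(S_g;\ZZ)$. It is the fundamental group of each component of the hyperelliptic locus in Torelli space, and Hain \cite[Problem 7]{Hain} posed the problem of computing its homology.

In genus 2 the answer is due to Mess \cite{Mess}. The group $\SI_2$ is the full Torelli group, and it is freely generated by separating Dehn twists, one for each orthogonal splitting of $H$ into two summands of rank 2. In every genus, $\SI_g$ is generated by twists about $s$-invariant separating curves \cite{BMP}. Brendle, Childers and Margalit \cite{BCM} proved that its cohomological dimension is $g-1$ and that $H_{g-1}(\SI_g;\ZZ)$ is not finitely generated.

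These results suggest a generating set for the top homology. An \emph{abelian cycle} in $H_k(G)$ is the image of the fundamental class under a homomorphism $\ZZ^k\rightarrow G$. The twists about $g-1$ disjoint, pairwise non-isotopic, $s$-invariant separating curves define an abelian cycle in $H_{g-1}(\SI_g;\ZZ)$, which is called \emph{simple}. Such curves cut $S_g$ into $g$ pieces of genus 1, and so they induce an unordered orthogonal splitting $H=V_1\oplus\cdots\oplus V_g$. A splitting that arises in this way is called \emph{symmetric}.

Spiridonov \cite{Spi} proved that in genus 3 the simple abelian cycles correspond, up to sign, to the symmetric splittings, and that they are linearly independent. He asked \cite[Section 1.2]{Spi} whether they generate $H_2(\SI_3;\ZZ)$. In this paper we answer his question and its analogue in every higher genus.

\begin{theorem}\label{main}
Let $g\geq 3$. The quotient of $H_{g-1}(\SI_g;\ZZ)$ by the subgroup generated by all abelian cycles, simple or not, has infinite rank.
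\end{theorem}

We also determine the span $\cA_g\subset H_{g-1}(\SI_g;\QQ)$ of all abelian cycles.

\begin{theorem}\label{basis}
Let $g\geq 2$. A simple abelian cycle is determined up to sign by its splitting. The simple abelian cycles, one for each symmetric splitting, form a basis of $\cA_g$.
\end{theorem}

Let $\BI_n$ be the kernel of the unreduced Burau representation of the braid group $B_n$ at $t=-1$. For $n\geq 3$ its cohomological dimension is $d=\lfloor (n-1)/2\rfloor$.

\begin{corollary}\label{burau}
The abelian cycles span $H_d(\BI_n;\QQ)$ when $3\leq n\leq 5$. They span a subspace of infinite codimension when $n\geq 6$.
\end{corollary}

The paper is organized as follows. Section 2 contains background on hyperelliptic mapping class groups and on the complex of symmetric cycles. The top homology groups of the vertex stabilizers of this complex inject, independently of one another, into $H_{g-1}(\SI_g)$. This method is due to Bestvina, Bux and Margalit \cite{BBM}, and it was adapted to $\SI_g$ in \cite{BCM}. Gaifullin \cite{Gai} and Spiridonov \cite{Spi} used it to prove the independence of abelian cycles.

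In Section 3 we show that every simple abelian cycle comes from a single vertex, and we deduce their independence. In Section 4 we express an arbitrary abelian cycle in terms of simple ones, which completes the proof of Theorem \ref{basis}.

Theorem \ref{main} then becomes a question about one vertex stabilizer. The stabilizer we use is the fundamental group of a free abelian cover of a finite aspherical complex, so its homology is a module over a ring of Laurent polynomials. The key results are Propositions \ref{rank} and \ref{count}, proved in Sections 5 and 6. The first says that the top homology has rank $2^{g-1}(g-1)!$ over this ring. The second says that the simple cycles account for rank at most $g!$. The two numbers agree in genus 2, and the first is larger from genus 3 on.

\section{Background Material}

\subsection{Hyperelliptic Mapping Class Groups}

The quotient $S_g/s$ is a sphere with a set $W$ of $2g+2$ branch points. Let $P_g$ be the pure mapping class group of $(S^2,W)$. Lifting homeomorphisms to $S_g$ defines a homomorphism
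\[
\rho: P_g\rightarrow \Sp(H)/\{\pm 1\}.
\]
The group $H/2H$ is naturally the group of partitions of $W$ into two sets of even size \cite{Arn}. Hence $P_g$ acts trivially on $H/2H$, and every element of $\SI_g$ fixes each branch point. By the theorem of Birman and Hilden \cite{BH}, we may identify $\SI_g$ with the kernel of $\rho$. We use this as the definition when $g=1$, so that $\SI_1$ is trivial.

Unless stated otherwise, a \emph{curve} is an isotopy class of essential, non-peripheral simple closed curves in $S^2-W$. A curve divides $W$ into two parts, and it is called \emph{odd} or \emph{even} according to the size of these parts. Distinct disjoint curves induce distinct partitions. Two multicurves that induce the same set of partitions differ by an element of $P_g$. We write $T_c$ for the Dehn twist about $c$, and $t_a$ for the transvection of $H$ along $a$. The following facts are standard; see \cite[Chapter 9]{FM} and \cite{BMP}.

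\begin{itemize}
\item The preimage of an odd curve $\delta$ is an $s$-invariant separating curve, and every such curve arises in this way. The twist about it is $T_\delta^2\in\SI_g$. The element $\rho(T_\delta)$ acts by $+1$ on the homology of one side and by $-1$ on the homology of the other.
\item The preimage of an even curve $c$ consists of two homologous nonseparating curves, possibly isotopic, which are exchanged by $s$. We denote their homology class, defined up to sign, by $[c]$. Its reduction modulo 2 is the partition induced by $c$, and $\rho(T_c)=t_{[c]}^2$.
\end{itemize}

\begin{lemma}\label{multitwist}
No nontrivial product of powers of twists about disjoint even curves lies in $\SI_g$.
\end{lemma}

\begin{proof}
The natural lift of $\prod T_c^{n_c}$ is a multitwist on $S_g$. It acts unipotently on $H$, so it cannot act by $-1$. By a theorem of Vautaw \cite{Vau}, a multitwist acts trivially on $H$ only if, for each nonzero $a\in H$, the exponents of its curves of class $\pm a$ sum to zero. The classes $[c]$ are distinct modulo 2, so this forces $2n_c=0$ for every $c$.
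\end{proof}

\subsection{Stabilizers of Curves}

If $\SI_g$ acts on a set containing $z$, we write $G_z$ for the stabilizer of $z$. Let $D\subset S^2$ be a disc bounded by an even curve and containing $n$ points of $W$. Let $K_D$ be the group of elements of $\SI_g$ supported in $D$. This is a copy of $\BI_n$, and by \cite{BMP} it is generated by the elements $T_\delta^2$, where $\delta$ ranges over the odd curves in $D$.

\begin{lemma}\label{stab}
\begin{enumerate}
\item If $\delta$ is an odd curve whose preimage cuts $S_g$ into pieces of genus $h$ and $g-h$, there is a central extension
\[
1\rightarrow\langle T_\delta^2\rangle\rightarrow G_\delta\rightarrow \SI_h\times\SI_{g-h}\rightarrow 1 .
\]
\item If $c$ is an even curve bounding discs $D$ and $D'$, then $G_c=K_D\times K_{D'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Collapsing $\delta$ gives two spheres, with $2h+2$ and $2(g-h)+2$ marked points. The stabilizer of $\delta$ in $P_g$ is a central extension of $P_h\times P_{g-h}$ by $\langle T_\delta\rangle$. The group $H$ is the direct sum of the homology groups of the two branched double covers. An element $f$ of this stabilizer maps into $\SI_h\times\SI_{g-h}$ if and only if it acts by a sign on each summand. In that case exactly one of $f$ and $fT_\delta$ lies in $\SI_g$.

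(2) Write $f\in G_c$ as $f_1f_2$, with $f_1$ supported in $D$ and $f_2$ in $D'$. Lift these to homeomorphisms $\tilde f_1$ and $\tilde f_2$ supported in the preimages $\widetilde D$ and $\widetilde D'$. Both fix $[c]$, so $\tilde f_1\tilde f_2$ acts on $H$ by $+1$. It follows that $\tilde f_1$ fixes the images of both $H_1(\widetilde D')$ and $H_1(\widetilde D)$, which together span $[c]^\perp$. Thus $\tilde f_1$ acts as a power of $t_{[c]}$. The exponent is an even number $2m$, since $\tilde f_1$ is trivial on $H/2H$. Then $f_1T_c^{-m}\in K_D$ and $T_c^mf_2\in K_{D'}$. The two subgroups commute. Their intersection lies in $\langle T_c\rangle$, so it is trivial by Lemma \ref{multitwist}.
\end{proof}

\subsection{The Complex of Symmetric Cycles}

Fix a primitive class $x\in H$. A \emph{basic cycle} is a formal sum $\sum k_i\gamma_i$ representing $x$, in which the $k_i$ are positive and the $\gamma_i$ are disjoint oriented simple closed curves on $S_g$ with linearly independent homology classes. For an oriented multicurve $M$ on $S_g$, the convex hull of the basic cycles supported on $M$ is a polytope. These polytopes are the cells of the \emph{complex of cycles} $\cB_x$ of \cite{BBM}.

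Applying $s$ and then reversing all orientations defines an involution of $\cB_x$. Its fixed set is the \emph{complex of symmetric cycles} $\SB_x$, whose cells are its intersections with the cells of $\cB_x$.

\begin{theorem}[Brendle--Childers--Margalit, \cite{BCM}]\label{bcm}
The complex $\SB_x$ is contractible, and $\SI_g$ acts on it without rotations. Every cell $\sigma$ satisfies
\[
\operatorname{cd}(G_\sigma)+\dim\sigma\leq g-1 .
\]
Moreover, $\operatorname{cd}(\SI_g)=g-1$.
\end{theorem}

\begin{corollary}\label{inject}
Let $u$ range over representatives of the $\SI_g$-orbits of vertices of $\SB_x$. Then the natural map
\[
\bigoplus_u H_{g-1}(G_u;\QQ)\rightarrow H_{g-1}(\SI_g;\QQ)
\]
is injective.
\end{corollary}

\begin{proof}
The spectral sequence of the action \cite[Chapter VII]{Brown} converges to the homology of $\SI_g$. It has $E^1_{p,q}=\bigoplus H_q(G_\sigma;\QQ)$, where the sum is over orbits of $p$-cells. These terms vanish for $p+q\geq g$, so no nonzero differential enters $E^1_{0,g-1}$.
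\end{proof}

\section{The Independence of Simple Abelian Cycles}

A \emph{simple system} is a set $\delta=\{\delta_1,\ldots,\delta_{g-1}\}$ of distinct disjoint odd curves. Let $A_\delta\subset\SI_g$ be the free abelian group generated by the $T_{\delta_k}^2$. Its fundamental class $[A_\delta]$, defined up to sign, is the corresponding simple abelian cycle.

An \emph{end} of a complementary piece of a multicurve is one of its boundary circles or one of its points of $W$. A simple system has $g$ pieces with $4g$ ends in all. Each piece has an even number of ends, and more than two, so it has exactly four. The preimage of the $i$th piece therefore has genus 1, and its homology maps onto a summand $V_i$ of the splitting. The curves in this piece are even. As on any four-holed sphere, they correspond to slopes, so their classes are exactly the primitive vectors of $V_i$.

\begin{lemma}\label{orbits}
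Two simple systems that induce the same splitting differ by an element of $\SI_g$.
\end{lemma}

\begin{proof}
The ends of the $i$th piece divide $W$ into four odd sets $W_1,\ldots,W_4$. The three nonzero elements of $V_i/2V_i$ are the three ways of grouping these sets in pairs. So the $W_j$ are recovered from $V_i$ as the common refinement of three partitions.

It follows that two systems $\delta$ and $\delta'$ with the same splitting induce the same partitions of $W$. Choose $f\in P_g$ with $f(\delta)=\delta'$. Then $\rho(f)$ permutes the $V_i$. It is trivial modulo 2, so it preserves each $V_i$ and acts there by an element of the level 2 subgroup of $\SL(V_i)$.

That subgroup is generated by $-1$ and the squares of transvections. Twists about curves in the $i$th piece of $\delta$ realize the squares of transvections. The twists $T_{\delta_k}$ realize every choice of signs on the $V_i$, up to an overall sign, because the dual graph of $\delta$ is a tree. Hence some $f'\in P_g$ fixing $\delta$ has $\rho(f')=\rho(f)$. The element $ff'^{-1}$ lies in $\SI_g$ and takes $\delta$ to $\delta'$.
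\end{proof}

\begin{lemma}\label{nonzero}
Every simple abelian cycle is nonzero in $H_{g-1}(\SI_g;\QQ)$.
\end{lemma}

\begin{proof}
Place one point of $W$ at infinity and let $W'$ be the set of the others. Then $P_g$ is the pure braid group on $W'$ modulo its center. Thus $H_1(P_g;\QQ)$ has a generator $e_{ij}$ for each pair of points of $W'$, subject only to the relation that their sum is zero. The twist about a curve enclosing $X\subset W'$ has class $e_X=\sum_{\{i,j\}\subset X}e_{ij}$.

The sets enclosed by the $\delta_k$, together with $W'$, are pairwise nested or disjoint. Each of them contains a pair that lies in no smaller one, so the corresponding vectors $e_X$ are linearly independent before the relation is imposed. Hence $A_\delta$ embeds in $H_1(P_g;\QQ)$, and $[A_\delta]$ has nonzero image in $\bigwedge^{g-1}H_1(P_g;\QQ)$.
\end{proof}

\begin{lemma}\label{vertex}
Let $\delta$ be a simple system, and write $x=\sum x_i$ with $x_i\in V_i$. Then $A_\delta$ fixes a vertex of $\SB_x$ whose curves have, as their homology classes, exactly the primitive vectors in the directions of the nonzero $x_i$.
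\end{lemma}

\begin{proof}
For $x_i\neq 0$, write $x_i=k_ia_i$ with $k_i>0$ and $a_i$ primitive. Choose a curve in the $i$th piece with class $\pm a_i$. Orient its two preimages $\gamma_i$ and $\gamma_i'$ so that both represent $a_i$. The point
\[
\sum_i \frac{k_i}{2}\,(\gamma_i+\gamma_i')
\]
is the center of a cube of $\cB_x$, whose vertices are obtained by choosing one of $\gamma_i,\gamma_i'$ for each $i$. This point lies in $\SB_x$. The group $A_\delta$ fixes the whole cube, and every point of the cube has the stated set of homology classes. Any vertex of $\SB_x$ in the cube will do.
\end{proof}

\begin{proposition}\label{indep}
Simple abelian cycles with distinct splittings are linearly independent in $H_{g-1}(\SI_g;\QQ)$.
\end{proposition}

\begin{proof}
Take finitely many distinct splittings. For each two of them, $\{V_i\}$ and $\{V_j'\}$, pick an index $i$ such that $V_i$ is not one of the $V_j'$. For each $j$, the classes $x$ with $x_i\in V_j'$ lie in a proper subspace of $H\otimes\QQ$. Choose a primitive $x$ outside all of these finitely many subspaces.

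The vertices supplied by Lemma \ref{vertex} then have pairwise distinct sets of homology classes, so they lie in distinct $\SI_g$-orbits. Our cycles therefore lie in distinct summands of Corollary \ref{inject}. Each is nonzero by Lemma \ref{nonzero}.
\end{proof}

\section{A Reduction to Simple Abelian Cycles}

We will use the following form of a theorem of Birman, Lubotzky and McCarthy \cite{BLM}. If $A\subset P_g$ is abelian, there is a multicurve $\Gamma$, possibly empty, such that $A$ fixes each curve of $\Gamma$ and has image of rank at most 1 in the mapping class group of each complementary piece. Here boundary circles are regarded as punctures, so the image is trivial for a piece with three ends.

\begin{proposition}\label{reduce}
Every abelian cycle in $H_{g-1}(\SI_g;\QQ)$ is a linear combination of simple ones.
\end{proposition}

\begin{proof}
We use induction on $g$. The case $g=1$ is trivial, and the case $g=2$ follows from Mess's theorem. Let $g\geq 3$. The rational abelian cycle of a non-injective homomorphism is zero. So it is enough to treat the fundamental class $[A]$ of a free abelian subgroup $A\subset\SI_g$ of rank $g-1$. Passing to a subgroup of finite index multiplies a fundamental class by a nonzero integer.

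\smallskip
\noindent\underline{Step 1}: Suppose that $A$ fixes an odd curve $\delta$. Let $A_1\subset\SI_h$ and $A_2\subset\SI_{g-h}$ be its images under the map of Lemma \ref{stab}(1). By Theorem \ref{bcm} their ranks are at most $h-1$ and $g-h-1$. Since $A$ has rank $g-1$, both bounds are attained, and $A$ has finite index in the preimage of $A_1\times A_2$.

The Gysin map of the central extension,
\[
\tau: H_{g-2}(\SI_h\times\SI_{g-h};\QQ)\rightarrow H_{g-1}(G_\delta;\QQ),
\]
takes the fundamental class of a free abelian subgroup of rank $g-2$ to that of its preimage. So $[A]$ is a multiple of $\tau([A_1]\times[A_2])$. By induction, $[A_1]$ and $[A_2]$ are combinations of simple cycles. If $\delta'$ and $\delta''$ are simple systems on the two sides, the preimage of $A_{\delta'}\times A_{\delta''}$ is the group of the simple system $\delta'\cup\{\delta\}\cup\delta''$. Hence $[A]$ is a combination of simple cycles.

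\smallskip
\noindent\underline{Step 2}: We may now assume that the multicurve $\Gamma$ associated to $A$ consists of even curves. Call a piece \emph{large} if it has at least four ends, and let $L$ be the number of large pieces. An element of $A$ that is trivial on every piece is a multitwist, so it is trivial by Lemma \ref{multitwist}. Hence $L\geq g-1\geq 2$, and in particular $\Gamma$ is not empty.

Let $\ell\geq 2$ be the number of leaves of the dual tree of $\Gamma$, and let $n_Z$ be the number of ends of a piece $Z$. If $Z$ is a leaf, then $n_Z$ is odd. Counting Euler characteristics gives
\[
2g=\sum_Z (n_Z-2)\geq 2L+\ell\geq 2g .
\]
Equality holds throughout. Thus $L=g-1$ and the tree is a path. Each interior piece contains exactly two points of $W$, and each leaf contains two or four. Since $|W|\geq 8$, some curve $c\in\Gamma$ bounds a disc $D$ that contains exactly four points of $W$ and exactly one large piece.

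\smallskip
\noindent\underline{Step 3}: By Lemma \ref{stab}(2), $A\subset K_D\times K_{D'}$. By Lemma \ref{multitwist}, the projections of $A$ to the two factors have ranks at most $1$ and $g-2$, the numbers of large pieces on the two sides. So $A$ has finite index in a product $\langle f\rangle\times A'$ with $f\in K_D$ and $A'\subset K_{D'}$.

The class of $f$ in $H_1(K_D)$ is a combination of classes of elements $T_\delta^2$, with $\delta$ an odd curve in $D$. Therefore $[f]\times[A']$ is a combination of the fundamental classes of the groups $\langle T_\delta^2\rangle\times A'$. Step 1 applies to each of these.
\end{proof}

Lemma \ref{orbits} and Propositions \ref{indep} and \ref{reduce} together prove Theorem \ref{basis}.

\section{The Homology of a Vertex Stabilizer}

Choose disjoint discs $D_1,\ldots,D_g\subset S^2$, each containing two points of $W$, and let $w$ and $w'$ be the two remaining points. Put $c_i=\partial D_i$. The preimage of $D_i$ is an annulus. Let $\alpha_i$ be its core curve, with either orientation, and put $a_i=[\alpha_i]$. The complement of these annuli is connected, so the $a_i$ are part of a symplectic basis $a_1,\ldots,a_g,b_1,\ldots,b_g$ of $H$. For the rest of the paper we take
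\[
x=a_1+\cdots+a_g,\qquad v=\alpha_1+\cdots+\alpha_g .
\]
Then $v$ is a vertex of $\SB_x$, and $G_v$ consists of the elements of $\SI_g$ that fix every $c_i$.

\subsection{The Stabilizer as a Kernel}

Collapse each $D_i$ to a marked point, and let $\Pi_g$ be the pure mapping class group of the resulting sphere with $g+2$ marked points. Let $\widehat\Pi_g\subset P_g$ be the subgroup fixing every $c_i$. It maps onto $\Pi_g$, and the kernel is freely generated, as an abelian group, by the $T_{c_i}$.

An element of $\widehat\Pi_g$ multiplies each $a_i$ by a sign. The $T_{c_i}$ fix every $a_j$, so we obtain a homomorphism
\[
\varepsilon:\Pi_g\rightarrow\{\pm1\}^g/\{\pm 1\}.
\]
It is surjective, because the twist about a curve enclosing just $D_i$ and $w$ changes the sign of $a_i$ alone. Its kernel $\Pi_g^0$ therefore has index $2^{g-1}$.

Suppose that $f\in\widehat\Pi_g$ maps into $\Pi_g^0$. Then $\rho(f)$ has a unique representative fixing all of the $a_i$, and it has the form
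\[
b_i\mapsto b_i+\sum_j m_{ij}(f)\,a_j .
\]
The matrix $(m_{ij}(f))$ is symmetric, has even entries, and is additive in $f$. The twist $T_{c_i}$ has $m_{ii}=\pm 2$ and all other entries zero. So the entries with $i<j$ define a homomorphism
\[
\mu:\Pi_g^0\rightarrow\ZZ^{\binom g2}.
\]
Each element of $\ker\mu$ has exactly one lift to $\widehat\Pi_g$ whose diagonal entries also vanish. Thus the projection to $\Pi_g$ identifies $G_v$ with $\ker\mu$, and there is an exact sequence
\begin{equation}\label{kernel}
1\rightarrow G_v\rightarrow\Pi_g^0\xrightarrow{\ \mu\ }\Lambda\rightarrow 1,
\end{equation}
where $\Lambda$ is the image of $\mu$.

A curve enclosing just $D_i$ and $D_j$ is even, and its class is $\pm a_i\pm a_j$. The twist $f_{ij}$ about it lies in $\Pi_g^0$. It has $m_{ij}=\pm 2$, and the other coordinates of $\mu(f_{ij})$ vanish. In particular, $\Lambda$ is free abelian of rank $\binom g2$.

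\subsection{Computing the Rank}

Let $k$ be a field and let $k(\mathbf t)$ be the field of rational functions in variables $t_{ij}$, where $1\leq i<j\leq g$. If $V$ is a representation of $\Pi_g^0$ over $k$, let $V(\mathbf t)$ denote $V\otimes_k k(\mathbf t)$ with the action of each $f$ multiplied by $\prod t_{ij}^{m_{ij}(f)}$.

The next lemma is a generic vanishing statement of a familiar kind for iterated extensions of free groups; compare \cite{CS}. Our characters form only a proper subtorus of the full character torus, so we give the proof.

\begin{lemma}\label{vanish}
Let $g\geq 1$. For every field $k$ and every finite-dimensional representation $V$ of $\Pi_g^0$ over $k$, we have $H_q(\Pi_g^0;V(\mathbf t))=0$ for $q\neq g-1$.
\end{lemma}

\begin{proof}
The group $\Pi_1$ is trivial, so let $g\geq 2$ and use induction. Forgetting the last collapsed disc gives a surjection $\Pi_g\rightarrow\Pi_{g-1}$. By the Birman exact sequence, its kernel is a finitely generated free group.

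On the double cover, forgetting this disc amounts to removing the annulus around $\alpha_g$ and capping off the two boundary circles. This replaces $H$ by $a_g^\perp/\langle a_g\rangle$. So the surjection preserves the signs of $a_1,\ldots,a_{g-1}$, up to an overall sign, and it preserves the entries $m_{ij}$ with $i<j<g$. Its kernel contains the twist about a curve enclosing $D_g$ and $w$, which changes the sign of $a_g$ alone. We therefore have an exact sequence
\[
1\rightarrow F\rightarrow\Pi_g^0\rightarrow\Pi_{g-1}^0\rightarrow 1,
\]
in which $F$ is free of finite rank and contains $f_{1g}$.

Let $k'=k(t_{1g},\ldots,t_{g-1,g})$. Let $V'$ be $V\otimes_k k'$, twisted by the character $\prod_{i<g} t_{ig}^{m_{ig}}$. The element $f_{1g}$ acts on $V'$ by $t_{1g}^{\pm 2}B$, where $B$ is a matrix over $k$. Since $t_{1g}$ is transcendental over $k$, the operator $t_{1g}^{\pm2}B-1$ is invertible. Thus $H_0(F;V')=0$. As $F$ is free, its only homology is $V''=H_1(F;V')$, which is a finite-dimensional representation of $\Pi_{g-1}^0$ over $k'$.

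The remaining factor $\prod_{i<j<g}t_{ij}^{m_{ij}}$ of our character is pulled back from $\Pi_{g-1}^0$. The Hochschild--Serre spectral sequence now gives
\[
H_q(\Pi_g^0;V(\mathbf t))\cong H_{q-1}(\Pi_{g-1}^0;V''(\mathbf t)),
\]
where on the right we adjoin to $k'$ the variables $t_{ij}$ with $j<g$. By induction this vanishes unless $q=g-1$.
\end{proof}

By (\ref{kernel}), the rational homology of $G_v$ is a module over the domain $\QQ[\Lambda]$.

\begin{proposition}\label{rank}
The $\QQ[\Lambda]$-module $H_{g-1}(G_v;\QQ)$ has rank $2^{g-1}(g-1)!$.
\end{proposition}

\begin{proof}
The field $\QQ(\mathbf t)$ contains $\QQ[\Lambda]$, so it is flat over it. By Shapiro's lemma,
\[
H_q(G_v;\QQ)\otimes_{\QQ[\Lambda]}\QQ(\mathbf t)\cong H_q(\Pi_g^0;\QQ(\mathbf t)).
\]
By Lemma \ref{vanish} this vanishes unless $q=g-1$. The group $\Pi_g^0$ has a finite classifying space, so the dimension in degree $g-1$ is $|\chi(\Pi_g^0)|$. The Birman exact sequence gives
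\[
\chi(\Pi_g)=\prod_{n=3}^{g+1}(2-n)=(-1)^{g-1}(g-1)!,
\]
and $\Pi_g^0$ has index $2^{g-1}$ in $\Pi_g$.
\end{proof}

\section{The Codimension of the Abelian Cycles}

For a vertex $u$ of $\SB_x$, let $\cA(u)\subset H_{g-1}(G_u;\QQ)$ be the span of the classes $[A_\delta]$, where $\delta$ ranges over the simple systems with $A_\delta\subset G_u$.

\begin{proposition}\label{count}
The subspace $\cA(v)$ is a $\QQ[\Lambda]$-submodule of $H_{g-1}(G_v;\QQ)$ generated by $g!$ elements.
\end{proposition}

\begin{proof}
A nonzero power of a Dehn twist fixes a curve only if the two curves are disjoint. So $A_\delta\subset G_v$ if and only if $\delta$ is disjoint from all of the $c_i$. Such a system lies outside the discs $D_i$.

A curve outside these discs is odd precisely when it separates $w$ from $w'$. Hence the $g-1$ curves of $\delta$ are nested, and each of the $g$ pieces contains exactly one of the $D_i$. The system determines an ordering of the discs, from $w$ to $w'$. The group $\Pi_g$ acts transitively on the systems with a given ordering, so it has $g!$ orbits.

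Number the curves of $\delta$ starting from $w$. The twist $T_{\delta_k}$ fixes $\delta$ and changes the signs of the first $k$ of the classes $a_i$ in this ordering. These sign changes generate the image of $\varepsilon$. Thus every $\Pi_g$-orbit is a single $\Pi_g^0$-orbit. Finally, conjugation by $f\in\Pi_g^0$ takes $A_\delta$ to $A_{f(\delta)}$. So $\cA(v)$ is a submodule, and it is generated by one class from each orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose representatives $u$ for the orbits of vertices, with $v$ among them. By Lemma \ref{vertex}, every group $A_\delta$ is conjugate in $\SI_g$ to a subgroup of some $G_u$. Together with Proposition \ref{reduce}, this shows that $\cA_g$ is the image of $\bigoplus_u\cA(u)$. By Corollary \ref{inject}, the map
\begin{equation}\label{embed}
H_{g-1}(G_v;\QQ)/\cA(v)\rightarrow H_{g-1}(\SI_g;\QQ)/\cA_g
\end{equation}
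is therefore injective.

By Propositions \ref{rank} and \ref{count}, the source of (\ref{embed}) has rank at least
\[
2^{g-1}(g-1)!-g!=(g-1)!\,(2^{g-1}-g)
\]
over $\QQ[\Lambda]$. This number is positive for $g\geq 3$. So the source contains a copy of $\QQ[\Lambda]$, which is infinite-dimensional. The target is the tensor product of $\QQ$ with the quotient in the theorem.
\end{proof}

\begin{remark}
For $g=2$ both ranks equal 2, in agreement with Mess's theorem. For $g=3$, the case of Spiridonov's question, the homology of $G_v$ has rank 8 over a ring of Laurent polynomials in three variables, and the simple cycles are generated by 6 elements.
\end{remark}

\subsection{The Kernel of the Burau Representation at $t=-1$}

\begin{proof}[Proof of Corollary \ref{burau}]
For $n=3$ and $n=4$ we have $d=1$, and every integral class of degree 1 is an abelian cycle.

Let $n=2g+1$ with $g\geq 2$. Then $\BI_n\cong\SI_g\times\ZZ$ by \cite{BM}. The K\"unneth formula identifies $H_g(\BI_n;\QQ)$ with $H_{g-1}(\SI_g;\QQ)$. Every abelian subgroup of $\BI_n$ lies in a product $A\times\ZZ$ with $A\subset\SI_g$ abelian, so the span of the abelian cycles corresponds to $\cA_g$. For $g=2$ this is everything. For $g\geq 3$ it has infinite codimension by Theorem \ref{main}.

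Let $n=2g$ with $g\geq 3$. The group $K_{D_1}$ is trivial by Lemma \ref{multitwist}, so Lemma \ref{stab}(2) identifies $\BI_n$ with $G_{c_1}$. The inclusions $G_v\subset G_{c_1}\subset\SI_g$ give maps
\[
H_{g-1}(G_v;\QQ)\rightarrow H_{g-1}(\BI_n;\QQ)\rightarrow H_{g-1}(\SI_g;\QQ)/\cA_g .
\]
The second map kills every abelian cycle. By (\ref{embed}), the composite has infinite-dimensional image.
\end{proof}

\end{document}
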